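\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\PV}{\mathrm{P.V.}}
\newcommand{\jx}{\langle x\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for the 2D stable Muskat problem]{A short proof of global well-posedness for the 2D stable Muskat problem with small $\dot H^{3/2}$ semi-norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of C\'ordoba and Lazar: the 2D stable Muskat equation has a unique global strong solution for data in $\dot H^{5/2}\cap\dot H^{3/2}$ whose $\dot H^{3/2}$ semi-norm is small in terms of the slope, which may be arbitrarily large. The error terms in the equation for the slope are bounded pointwise by a single square function. Its elementary $L^2$ and $L^\infty$ bounds give both energy estimates and the control of the slope. The interface is not required to decay at infinity.
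\end{abstract}

\maketitle

\section{Introduction}

The Muskat problem \cite{Mus} describes two immiscible incompressible fluids that fill a porous medium and move under gravity. When the viscosities are equal and the physical constants are set to $1$, the density $\rho$, the velocity $u$ and the pressure $P$ obey
\[
\partial_t\rho+u\cdot\nabla\rho=0,\qquad u=-\nabla P-(0,\rho),\qquad \nabla\cdot u=0 .
\]
Suppose that $\rho=\rho_1$ above the graph of a function $f(t,x)$ and $\rho=\rho_2$ below it. In the stable regime $\rho_2>\rho_1$ we can rescale time so that $\rho_2-\rho_1=2$. The interface then solves (see \cite{CG})
\begin{equation}\tag{$\mathcal M$}\label{M}
f_t=\mathcal M(f):=\frac1\pi\,\PV\int\partial_x\arctan\Delta_\al f\;d\al,\qquad f(0,\cdot)=f_0,
\end{equation}
where $\delta_\al f(x)=f(x)-f(x-\al)$ and $\Delta_\al f=\delta_\al f/\al$. The scaling $f\mapsto\lambda^{-1}f(\lambda t,\lambda x)$ preserves the equation, as well as the Lipschitz and $\dot H^{3/2}$ semi-norms.

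Local well-posedness was proved in $H^3$ in \cite{CG}, in $W^{2,p}$ in \cite{CGSV}, and in $H^s$ with $s>3/2$ in \cite{Mat,AL}. Interfaces that do not decay are treated in \cite{Z}. Solutions are global under various restrictions on the size of the slope \cite{CCGS,CGSV,Cam}, while some steep graphs turn over in finite time \cite{CCFGL}.

C\'ordoba and Lazar \cite{CL} showed that any finite slope is allowed if the $\dot H^{3/2}$ semi-norm is small enough. They write \eqref{M} with oscillatory integrals and split each of their two energy identities into a long list of terms, which are estimated in Besov spaces. Gancedo and Lazar \cite{GL} extended this to three dimensions. A second route starts from the paralinearization of Alazard and Lazar \cite{AL}; see also the notes \cite{A}. Along it, Alazard and Nguyen lowered the regularity of the data to $H^{3/2}\cap\dot W^{1,\infty}$ in \cite{AN2}, and to $H^{3/2}$ in \cite{AN3}. The proof in \cite{AN2} takes its energy inequality from \cite{AN1}, where it follows from commutator estimates and Triebel--Lizorkin embeddings. Solutions are then built by a double regularization, whose error calls for a further H\"older estimate.

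Our aim is an elementary proof of the theorem of \cite{CL}, including existence and uniqueness. We do not consider the rougher data of \cite{AN2,AN3}. Let $g=f_x$, $a(s)=(1+s^2)^{-1}$ and $\Lambda=(-\partial_x^2)^{1/2}$. One integration by parts gives both
\begin{equation}\label{intro}
g_t=Vg_x-a(g)\Lambda g+R\qquad\text{and}\qquad |R|+|V_x-a'(g)\Lambda g|\lesssim (Sg)^2,
\end{equation}
where $(Sg)^2=\int|g-\Delta_\al f|^2\al^{-2}\,d\al$. By Minkowski's inequality, $S$ maps $\dot H^{1/2}$ to $L^2$ and $\dot H^1$ to $L^\infty$. Each energy estimate then takes a few lines. No fractional derivative is commuted with the nonlinearity, and no Besov or Triebel--Lizorkin space is needed.

The constants in \eqref{intro} do not depend on the slope, and this also shortens the construction. We replace $a(g)$ by $\max(a(g),\kappa)$, solve the resulting uniformly parabolic equation for all time by truncating frequencies, and check on the limit that the modification is never active. The approximate solutions therefore need no maximum principle, and we need neither a local existence theorem nor a continuation criterion.

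Several ingredients come from earlier work. The transport form of \eqref{M} and the equation for the slope are in \cite{CG2,CGSV}. The splitting into transport, elliptic and remainder terms follows \cite{AL}. The closest antecedent of \eqref{intro} is the three-dimensional quasilinearization of \cite{AN4}, whose remainder is also bounded pointwise by finite differences. The $\dot H^1$ bound for $V$ and a commutator version of Lemma \ref{transport} are in \cite{AN1}, and the cancellation behind that lemma is already used in \cite{CL}. The bound on the growth of the slope by $\|f\|_{\dot H^2}^2$ is from \cite{AN2}, which builds on \cite{CG2,Cam,GL} and where $(Sg)^2$ appears for that purpose. Uniqueness by a maximum principle is the method of \cite{CGSV} (see also \cite{Cam,CNX}), to which we add a weight. What we contribute is the reduction of all the estimates to \eqref{intro}, and the construction that this permits.

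Section 2 states the theorem, and Section 3 contains three linear lemmas. In Section 4 we derive \eqref{intro}. Sections 5 and 6 give the \emph{a priori} estimates in $\dot H^{3/2}$ and $\dot H^{5/2}$, and Section 7 proves the theorem.

\section{Main result}

Membership of a homogeneous space will only mean that the semi-norm is finite, so we must say how \eqref{M} is understood. We write $\int_{(\eps)}$ for the integral over $\eps<|\al|<1/\eps$, and $\PV\int$ for its limit as $\eps\to0$. A function $f$ is \emph{admissible} if $\mathcal M(f)$ is defined, that is, if the principal value converges at every $x$.

Let $\jx=(1+x^2)^{1/2}$. Let $\mathcal G_T$ be the space of functions $w$ on $[0,T]\times\R$ that satisfy $|w|\le C\jx^{1/2}$ for some $C$ and belong to $W^{1,1}(0,T;C[-L,L])$ for every $L$. A \emph{strong solution} on $[0,T]$ is a function $f\in L^\infty(0,T;\dot W^{1,\infty}\cap\dot H^{5/2})$ such that $f-f_0\in\mathcal G_T$, $f(0)=f_0$, and, for almost every $t$, $f_t=\mathcal M(f)$ at every $x$.

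\begin{theorem}\label{main}
There is an absolute constant $c_0>0$ with the following property. Let $f_0\in\dot H^{5/2}\cap\dot H^{3/2}$ be admissible, with $K=\|\partial_xf_0\|_{L^\infty}<\infty$ and
\[
\|f_0\|_{\dot H^{3/2}}\le\frac{c_0}{1+K^2}.
\]
Then, for every $T>0$, equation \eqref{M} has a unique strong solution on $[0,T]$, and this solution lies in $L^\infty(0,T;\dot H^{5/2})\cap L^2(0,T;\dot H^3)$. It is $C^1$ in $(t,x)$ and satisfies $\|f_x(t)\|_{L^\infty}\le K+1$. With $\kappa=(1+(K+1)^2)^{-1}$, we have for all $t\geq0$
\begin{equation}\label{energy}
\|f(t)\|_{\dot H^s}^2+\kappa\int_0^t\|f\|_{\dot H^{s+1/2}}^2\,d\tau\le\|f_0\|_{\dot H^s}^2,\qquad s=\tfrac32,\ \tfrac52 .
\end{equation}
\end{theorem}

\begin{remark}
Admissibility only says that the equation has a meaning at $t=0$. By Lemma \ref{pv} it is automatic when $f_0=O(\jx^{1/2})$. In \cite{CL} the interface is asymptotically flat, elements of homogeneous spaces have a Fourier transform that is integrable near $0$, and solutions are constructed for $f_0\in L^2$. Each of these conventions makes $f_0$ bounded, hence admissible. Likewise, by Proposition \ref{form} and Lemma \ref{pv}, every solution in $L^\infty(0,T;L^\infty\cap\dot H^{3/2}\cap\dot H^{5/2})$ is strong in our sense.
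\end{remark}

\begin{remark}\label{finite}
If $f_0$ is bounded, so is $f$. If $f_0\in H^{5/2}$, then $f\in L^\infty(0,T;H^{5/2})\cap L^2(0,T;H^3)$. We check this at the end of Section 7.
\end{remark}

\section{Functional setting}

Functions are real valued. We write $\|w\|$ for the $L^2(\R)$ norm, and
\[
|w|_s^2=\|w\|_{\dot H^s}^2=\frac1{2\pi}\int_{\xi\ne0}|\xi|^{2s}|\hat w(\xi)|^2\,d\xi .
\]
The constant in $A\lesssim B$ is absolute, whereas $C$ may depend on the data and on $T$. Let $X$ be the space of continuous functions $w$ with $w_x\in L^2$ and $|w|_{1/2}<\infty$. On $X$ we set $\Lambda w=\mathcal Hw_x$, where $\mathcal Hw=\frac1\pi\PV\int w(x-\al)\frac{d\al}\al$ is the Hilbert transform. Plancherel's theorem and the Cauchy--Schwarz inequality give the standard facts
\begin{equation}\label{basic}
\iint|\Delta_\al w|^2\,dx\,d\al=2\pi|w|_{1/2}^2,\qquad |\delta_\al w|\lesssim|\al|^\gamma|w|_{\gamma+1/2}\quad(\tfrac14\le\gamma\le\tfrac34).
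\end{equation}
If moreover $w_x\in H^1$, then $\Lambda w=\frac1\pi\PV\int\al^{-2}\delta_\al w\,d\al$ at every point.

We define
\[
M_\al w(x)=\int_0^1w(x-s\al)\,ds,\qquad D_\al w=\frac{w-M_\al w}\al,\qquad Sw=\Big(\int|D_\al w|^2\,d\al\Big)^{1/2}.
\]
Thus $M_\al f_x=\Delta_\al f$. By Cauchy--Schwarz and \eqref{basic},
\begin{equation}\label{point}
|M_\al w|\le|\al|^{-1/2}\|w\|,\qquad |D_\al w|\lesssim|\al|^{\gamma-1}|w|_{\gamma+1/2}\quad(\tfrac14\le\gamma\le\tfrac34).
\end{equation}

\begin{lemma}\label{square}
For $w\in X$ we have $\|Sw\|\le2|w|_{1/2}$ and $\|Sw\|_{L^\infty}\le2|w|_1$. Moreover, in $L^2$,
\[
\lim_{\al\to0}D_\al w=\frac12w_x,\qquad \lim_{\eps\to0}\frac2\pi\int_{(\eps)}D_\al w\,\frac{d\al}\al=\Lambda w .
\]
\end{lemma}

\begin{proof}
We have
\[
D_\al w(x)=\int_0^1\frac{\delta_{s\al}w(x)}\al\,ds=\int_0^1(1-s)\,w_x(x-s\al)\,ds .
\]
The norm of $\delta_{s\al}w/\al$ in $L^2(dx\,d\al)$ is $\sqrt{2\pi s}\,|w|_{1/2}$, and the norm of $w_x(x-s\al)$ in $L^2(d\al)$ is $s^{-1/2}|w|_1$. Minkowski's inequality gives the two bounds. The limits follow from the second formula, because the truncated Hilbert transforms are uniformly bounded on $L^2$ and converge strongly to $\mathcal H$.
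\end{proof}

\begin{lemma}\label{transport}
If $V\in L^\infty$, $V_x\in L^2$ and $w\in H^2$, then $\big|\int Vw_x\Lambda w\,dx\big|\lesssim\|V_x\|\,|w|_{1/2}|w|_1$.
\end{lemma}

\begin{proof}
Let $q=w_x\Lambda w\in L^1\cap L^2$. Writing $\zeta=\xi-\eta$ and symmetrizing, we get
\[
\hat q(\xi)=\frac i{4\pi}\int\big(\eta|\zeta|+\zeta|\eta|\big)\,\hat w(\eta)\hat w(\zeta)\,d\eta .
\]
The integrand vanishes unless $\eta$ lies between $0$ and $\xi$. This interval has length $|\xi|$, and $|\eta|\le|\xi|$ on it. By Cauchy--Schwarz,
\[
|\hat q(\xi)|^2\lesssim\xi^2\int|\eta|\,|\hat w(\eta)|^2\,\zeta^2|\hat w(\zeta)|^2\,d\eta .
\]
Hence $q=Q_x$ with $Q\in H^1$ and $\|Q\|\lesssim|w|_{1/2}|w|_1$, and $\int Vq\,dx=-\int V_xQ\,dx$.
\end{proof}

The following maximum principle will give both the bound on the slope and uniqueness.

\begin{lemma}\label{max}
Let $w\in\mathcal G_T$. Suppose that, for almost every $t$, $w_x(t)$ is H\"older continuous and
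\[
w_t=\mathcal Lw+F,\qquad \mathcal Lw=B(t,x)\,w_x-\PV\int k(t,x,\al)\,\frac{\delta_\al w}{\al^2}\,d\al .
\]
Assume that $|F|\le\beta(t)$ with $\beta\in L^1(0,T)$, that $|B|\le C\jx^{1/2}$, and that
\[
|k-k_0|\le C\min(1,|\al|^{1/2})\quad\text{for some function }k_0(t,x)\in[C^{-1},C].
\]
Put $m(t)=\|w(0)\|_{L^\infty}+\int_0^t\beta$. If either $k\ge0$ or $m\equiv0$, then $|w|\le m$.
\end{lemma}

\begin{proof}
We may assume that $m$ is finite. Let $\omega=\jx^{3/4}$. Since $\omega'$ and $\omega''$ are bounded and $|\delta_\al\omega|\le|\al|^{3/4}$, we have $|\mathcal L\omega|\le C\omega$. Set $\lambda(t)=\sup_x(|w|-m)/\omega$. The quotient tends to $0$ as $|x|\to\infty$, uniformly in $t$. So $\lambda$ is continuous and nonnegative, and $\lambda(0)=0$. On the set $\{\lambda>0\}$ the supremum is attained and $\lambda$ is locally absolutely continuous.

Consider a time $t$ in this set at which $\lambda$, $m$ and $w$ are differentiable, $m'=\beta$, and the hypotheses hold. Let $x$ attain the supremum. Changing the sign of $w$ if necessary, we assume $w(t,x)>0$. The function $\psi=m+\lambda\omega-w$ is nonnegative and vanishes at $(t,x)$. Thus $\psi_t=\psi_x=0$ at that point, and
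\[
\lambda'\omega(x)=w_t-\beta\le\mathcal Lw=\lambda\,\mathcal L\omega-\int k\,\frac{\psi(t,x-\al)}{\al^2}\,d\al .
\]
If $k\ge0$, the integral is nonnegative. If $m\equiv0$, then $0\le\psi\le2\lambda\omega$. As $k\ge0$ for $|\al|$ below a fixed constant, the integral is then at least $-C\lambda\omega(x)$. In both cases $\lambda'\le C\lambda$ almost everywhere on $\{\lambda>0\}$, so $\lambda\equiv0$.
\end{proof}

\section{A formulation of the stable Muskat equation in terms of the slope}

Let $a(s)=(1+s^2)^{-1}$ and $b(s)=s\,a(s)$. The functions of two real variables
\[
a[g,p]=\frac{a(g)-a(p)}{g-p}=\int_0^1a'(p+\theta(g-p))\,d\theta,\qquad r(g,p)=a'(p)+2a[g,p]
\]
are smooth and bounded, with bounded derivatives. Given $g\in X$, we always write $p=M_\al g(x)$. If $g=f_x$, then $p=\Delta_\al f$, so that
\begin{equation}\label{id}
(\partial_x+\partial_\al)p=D_\al g,\qquad \partial_x\arctan p=\frac{a(p)(g-p)}\al-\partial_\al\arctan p .
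\end{equation}
Since $a(p)(g-p)=g\,a(p)-b(p)$, we are led to the integrals
\[
T_h^\eps g(x)=\frac1\pi\int_{(\eps)}h(p)\,\frac{d\al}\al,\qquad h\in\{a,b\}.
\]

\begin{prop}\label{form}
Let $g\in X$. The limits
\[
V=V(g)=\lim_{\eps\to0}\big(T_a^\eps g-T_a^\eps g(0)\big),\qquad U=U(g)=\lim_{\eps\to0}\big(T_b^\eps g-T_b^\eps g(0)\big)
\]
exist at every point, and
\begin{equation}\label{slope}
\partial_x(gV-U)=Vg_x-a(g)\Lambda g+R,\qquad R=R(g)=\frac1\pi\int r(g,p)\,(D_\al g)^2\,d\al .
\end{equation}
Moreover,
\begin{equation}\label{bounds}
\|V_x\|+\|U_x\|\lesssim(1+|g|_{1/2})|g|_1,\qquad \|R\|\lesssim|g|_{1/2}|g|_1,\qquad \|R\|_{L^\infty}\lesssim|g|_1^2 .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{id}, $\partial_xh(p)=h'(p)D_\al g+\partial_\al\big(h(g)-h(p)\big)$. Put $J_\al=(h(g)-h(p))/\al$ and integrate by parts in $\al$:
\[
\pi\,\partial_xT_h^\eps g=2h'(g)\int_{(\eps)}D_\al g\,\frac{d\al}\al+\int_{(\eps)}\frac{\Phi_h(g,p)}{\al^2}\,d\al+\big(J_{1/\eps}-J_{-1/\eps}\big)-\big(J_\eps-J_{-\eps}\big),
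\]
where
\[
\Phi_h(g,p)=h(g)-h(p)+\big(h'(p)-2h'(g)\big)(g-p).
\]
Taylor's formula gives $|\Phi_h|\lesssim(g-p)^2$. By \eqref{point}, $J_{\pm1/\eps}\to0$ uniformly. By Lemma \ref{square}, $J_\eps$ and $J_{-\eps}$ both tend to $\frac12h'(g)g_x$ in $L^2$. The same lemma and dominated convergence now give, in $L^2_{loc}$,
\begin{equation}\label{key}
\partial_xT_h^\eps g\longrightarrow h'(g)\Lambda g+R_h,\qquad R_h=\frac1\pi\int\frac{\Phi_h(g,p)}{\al^2}\,d\al,\qquad |R_h|\lesssim(Sg)^2 .
\end{equation}
So $V$ and $U$ exist, and they are the integrals from $0$ to $x$ of these limits. Next,
\[
g\,a'(g)-b'(g)=-a(g),\qquad g\,\Phi_a-\Phi_b=a'(p)(g-p)^2+2\big(a(g)-a(p)\big)(g-p).
\]
The last expression equals $r(g,p)(g-p)^2$. This proves \eqref{slope}, and $|R|\lesssim(Sg)^2$ because $r$ is bounded. Finally, \eqref{bounds} follows from Lemma \ref{square} and $\|(Sg)^2\|\le\|Sg\|\,\|Sg\|_{L^\infty}$.
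\end{proof}

The construction of solutions will use two continuity properties.

\begin{lemma}\label{cont}
{\rm(i)} For $c\in\R$, the maps $V:c+H^1\to L^\infty$ and $R:c+H^1\to L^2$ are Lipschitz on bounded sets, and $\|V(g)\|_{L^\infty}\lesssim\|g-c\|_{H^1}$.

{\rm(ii)} Let $g_n\in X$ converge locally uniformly to $g$, with $|g_n|_{1/2}+|g_n|_{3/2}\le C$. Then $V(g_n)$, $U(g_n)$ and $R(g_n)$ converge locally uniformly to $V(g)$, $U(g)$ and $R(g)$, which are continuous.
\end{lemma}

\begin{proof}
(i) Since $1/\al$ is odd,
\begin{equation}\label{split}
\pi\lim_{\eps\to0}T_a^\eps g=\int_{|\al|>1}\frac{a(p)-a(c)}\al\,d\al-\int_{|\al|<1}a[g,p]\,D_\al g\,d\al .
\end{equation}
The claims about $V$ follow from \eqref{point} with $\gamma=\frac12$ and from $H^1\subset L^\infty$. For $R$, apply Lemma \ref{square} to
\[
|R(g+w)-R(g)|\lesssim\|w\|_{L^\infty}(Sg)^2+(Sg+Sw)\,Sw .
\]

(ii) We have $\partial_xg_n\rightharpoonup g_x$ in $L^2$, so $g\in X$ and $\Lambda g_n\rightharpoonup\Lambda g$. By \eqref{point},
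\[
|D_\al g_n|^2\le C\min(|\al|^{-1/2},|\al|^{-3/2}).
\]
By dominated convergence, $R(g_n)$ and $R_h(g_n)$ are continuous and converge locally uniformly to $R(g)$ and $R_h(g)$. Integrating \eqref{key} from $0$ to $x$ gives the pointwise convergence of $V(g_n)$ and $U(g_n)$. These functions are equicontinuous by \eqref{bounds}.
\end{proof}

It remains to restore the two constants that were subtracted in the definition of $V$ and $U$.

\begin{lemma}\label{pv}
Let $g=f_x\in X$.

{\rm(i)} The function $f$ is admissible if and only if $V_0(g)=\lim T_a^\eps g(0)$ and $U_0(g)=\lim T_b^\eps g(0)$ exist. In that case $\mathcal M(f)=(V+V_0)\,g-(U+U_0)$.

{\rm(ii)} Let $f$ be admissible and $A>0$. Every $\tilde f$ with $\tilde g=\tilde f_x\in X$, $|\tilde g|_1\le A$ and $|\tilde f-f|\le A\jx^{1/2}$ is admissible. On this set, $V_0(\tilde g)$ and $U_0(\tilde g)$ are bounded, and they are continuous under locally uniform convergence of $\tilde g$.
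\end{lemma}

\begin{proof}
(i) Fix $x$, and integrate the second identity of \eqref{id} over $\eps<|\al|<L=1/\eps$. The boundary terms at $\pm\eps$ cancel in the limit. So do those at $\pm L$, because
\[
M_Lg(x)-M_{-L}g(x)=\iint\frac{g(y)-g(z)}{y-z}\cdot\frac{(y-z)\,\mathbf 1_{\{x-L<y<x<z<x+L\}}}{L^2}\,dy\,dz .
\]
Here the first factor is in $L^2(\R^2)$ by \eqref{basic}. The second is bounded in $L^2(\R^2)$ and tends to $0$ uniformly, hence weakly. Therefore
\[
\frac1\pi\int_{(\eps)}\partial_x\arctan p\,d\al=(gV-U)(x)+g(x)\,T_a^\eps g(0)-T_b^\eps g(0)+o(1).
\]
If $g$ takes two different values, this converges for all $x$ exactly when $V_0$ and $U_0$ exist. If $g$ is constant, all the integrals vanish.

(ii) Let $\tilde p=\Delta_\al\tilde f$. At $x=0$,
\[
\pi\big(T_h^\eps\tilde g-T_h^\eps g\big)=\int_{(\eps)}\Big(h(\tilde p)-h(p)-\mathbf 1_{\{|\al|<1\}}\big(h(\tilde g)-h(g)\big)\Big)\frac{d\al}\al .
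\]
The integrand is at most $C|\al|^{-1/2}$ for $|\al|<1$ by \eqref{point}, and at most $C|\al|^{-3/2}$ for $|\al|>1$ by the bound on $\tilde f-f$. Dominated convergence gives all the claims.
\end{proof}

\section{A priori estimates in $\dot H^{3/2}$}

For $\kappa\in(0,1]$ let $a_\kappa=\max(a,\kappa)$, which is $1$-Lipschitz, and put
\[
N(g)=V(g)\,g_x-a_\kappa(g)\Lambda g+R(g).
\]
This is the right-hand side of \eqref{slope} whenever $a(g)\ge\kappa$. Below, $C_0\ge1$ is an absolute constant, independent of $\kappa$, and large enough to serve in the last inequality of \eqref{bounds}. Recall that $\|f\|_{\dot H^{s+1}}=|f_x|_s$.

\begin{lemma}\label{low}
If $g\in\R+H^\infty$ and $|g|_{1/2}\le1$, then
\[
\int N(g)\,\Lambda g\,dx\le-\big(\kappa-C_0|g|_{1/2}\big)|g|_1^2 .
\]
\end{lemma}

\begin{proof}
The elliptic term contributes at most $-\kappa|g|_1^2$. The function $V$ is bounded by Lemma \ref{cont}(i). By Lemma \ref{transport} and \eqref{bounds},
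\[
\Big|\int Vg_x\Lambda g\,dx\Big|+\Big|\int R\,\Lambda g\,dx\Big|\lesssim\|V_x\|\,|g|_{1/2}|g|_1+\|R\|\,|g|_1\lesssim|g|_{1/2}|g|_1^2 .\qedhere
\]
\end{proof}

\section{A priori estimates in $\dot H^{5/2}$}

\begin{lemma}\label{high}
If $g\in\R+H^\infty$ and $|g|_{1/2}\le1$, then $N(g)\in H^1$ and
\[
\int\partial_xN(g)\,\Lambda g_x\,dx\le-\big(\kappa-C_0|g|_{1/2}\big)|g|_2^2 .
\]
\end{lemma}

\begin{proof}
Both $\|g_x\|_{L^\infty}^2$ and $|g|_{3/2}^2$ are at most $|g|_1|g|_2$, and $|g|_1^3\le|g|_{1/2}^2|g|_2$ by H\"older's inequality. Hence
\begin{equation}\label{interp}
\big(\|g_x\|_{L^\infty}+|g|_{3/2}\big)|g|_1\le2|g|_{1/2}|g|_2 .
\end{equation}
We write
\[
\partial_xN(g)=Vg_{xx}-a_\kappa(g)\Lambda g_x+E,\qquad E=V_xg_x-\partial_x\big(a_\kappa(g)\big)\Lambda g+R_x .
\]
Since $\partial_x$ commutes with $M_\al$ and $D_\al$, the formula for $R$ gives
\[
|R_x|\lesssim\|g_x\|_{L^\infty}(Sg)^2+Sg\,S(g_x).
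\]
By Lemma \ref{square}, \eqref{bounds} and \eqref{interp},
\[
\|E\|\lesssim\|g_x\|_{L^\infty}|g|_1+\|Sg\|\,\|S(g_x)\|_{L^\infty}\lesssim|g|_{1/2}|g|_2 .
\]
Lemma \ref{transport} with $w=g_x$, followed by \eqref{interp}, gives
\[
\Big|\int Vg_{xx}\Lambda g_x\,dx\Big|\lesssim|g|_1|g|_{3/2}|g|_2\lesssim|g|_{1/2}|g|_2^2 .
\]
The elliptic term contributes at most $-\kappa|g|_2^2$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $g_0=\partial_xf_0$, $\kappa=a(K+1)$ and $c_0=1/(12C_0)$. Since $|g_0|_1<\infty$, the derivative of $g_0$ is an $L^2$ function plus a polynomial, and the polynomial vanishes because $g_0$ is bounded. Thus $g_0\in X$. As $1+(K+1)^2\le3(1+K^2)$, the hypothesis gives
\begin{equation}\label{small}
|g_0|_{1/2}\le\frac\kappa{4C_0}.
\end{equation}

\subsection{Approximate solutions}
Let $P_n$ be the Fourier projection onto $|\xi|\le n$. Define $g_{0,n}=c_n+w_n$, where $\hat w_n=\mathbf 1_{\{1/n\le|\xi|\le n\}}\hat g_0$ and the constant $c_n$ is chosen so that $g_{0,n}(0)=g_0(0)$. Then $|g_{0,n}|_s\le|g_0|_s$. Also $\partial_xg_{0,n}\to\partial_xg_0$ in $L^2$, so $g_{0,n}\to g_0$ locally uniformly. By Lemma \ref{cont}(i),
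\[
\partial_tg_n=P_nN(g_n),\qquad g_n(0)=g_{0,n},
\]
is an ordinary differential equation in $c_n+P_nL^2$ whose right-hand side is Lipschitz on bounded sets. As long as $|g_n|_{1/2}\le\kappa/(2C_0)$, Lemmas \ref{low} and \ref{high} give $\frac d{dt}|g_n|_s^2+\kappa|g_n|_{s+1/2}^2\le0$ for $s=\frac12,\frac32$. By \eqref{small} and continuity, this condition holds on the whole interval of existence. Therefore
\begin{equation}\label{uniform}
|g_n(t)|_s^2+\kappa\int_0^t|g_n|_{s+1/2}^2\,d\tau\le|g_0|_s^2,\qquad s=\tfrac12,\ \tfrac32 .
\end{equation}
In particular $|g_n|_1\le C$. By Lemma \ref{cont}(i) and \eqref{bounds}, $\|N(g_n)\|\le C(1+\|g_n-c_n\|)$. So $g_n$ exists for all $t\ge0$.

\subsection{Passage to the limit}
By \eqref{bounds} and \eqref{uniform} we have $|V(g_n)|\le C|x|^{1/2}$, and hence $\|\jx^{-1/2}N(g_n)\|\le C$, uniformly in $n$ and $t$. Let $\varphi$ be a Schwartz function with compactly supported Fourier transform. For large $n$ we have $P_n\varphi=\varphi$, so
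\begin{equation}\label{weak}
\int\big(g_n(t)-g_n(s)\big)\varphi\,dx=\int_s^t\!\int N(g_n)\,\varphi\,dx\,d\tau .
\end{equation}
Take for $\varphi$ an approximate identity of width $\eta$ centred at $x$. Since $|\delta_\al g_n|\le C|\al|^{1/2}$, we obtain, for $n\ge n(\eta)$,
\[
|g_n(t,x)-g_n(s,x)|\le C\eta^{1/2}+C_\eta\jx^{1/2}|t-s| .
\]
By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly on $[0,\infty)\times\R$ to a function $g$ with $g(0)=g_0$. By lower semicontinuity, $g$ satisfies \eqref{uniform}.

For each $t$, the functions $\partial_xg_n$ and $\Lambda g_n$ converge weakly in $L^2$. By Lemma \ref{cont}(ii) and dominated convergence, $V(g_n)\varphi$ and $a_\kappa(g_n)\varphi$ converge strongly in $L^2$, and $R(g_n)\varphi$ converges in $L^1$. So \eqref{weak} passes to the limit. Our test functions are dense in the Schwartz class, and thus $g(t)=g_0+\int_0^tN(g)\,d\tau$.

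For almost every $t$ we have $g_x,\Lambda g\in H^1$. Then $N(g)$ is continuous in $x$, and $\|N(g)\|_{C[-L,L]}\le C_L(1+|g|_2)$. Also $|g(t,x)|\le|g(t,0)|+C|x|^{1/2}$. It follows that $g\in\mathcal G_T$ for every $T$.

\subsection{Control of the slope}
We apply Lemma \ref{max} to $w=g$, with $B=V(g)$, $k=k_0=a_\kappa(g)/\pi$ and $F=R(g)$. By \eqref{bounds}, \eqref{uniform} and \eqref{small},
\[
\|g(t)\|_{L^\infty}\le K+C_0\int_0^t|g|_1^2\,d\tau\le K+\frac{C_0}\kappa|g_0|_{1/2}^2\le K+1 .
\]
Hence $a(g)\ge\kappa$, so $a_\kappa(g)=a(g)$. By \eqref{slope}, $g_t=\partial_x(gV-U)$.

\subsection{Recovering the interface}
The function $gV-U$ is continuous in $(t,x)$ by Lemma \ref{cont}(ii), and bounded by $C|x|^{1/2}$ by \eqref{bounds}. So
\[
\bar f(t)=f_0+\int_0^t(gV-U)\,d\tau
\]
is $C^1$, with $\bar f_x=g$ and $|\bar f-f_0|\le Ct|x|^{1/2}$. By Lemma \ref{pv}, each $\bar f(t)$ is admissible, $V_0(g(t))$ and $U_0(g(t))$ are continuous in $t$, and
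\[
\bar f_t=\mathcal M(\bar f)-V_0\,\bar f_x+U_0 .
\]
The last two terms are removed by a translation. Indeed, $\mathcal M$ commutes with translations in $x$ and ignores additive constants, so
\[
f(t,x)=\bar f\Big(t,\,x+\int_0^tV_0\,d\tau\Big)-\int_0^tU_0\,d\tau
\]
is a $C^1$ solution of \eqref{M}, with $f-f_0\in\mathcal G_T$ for every $T$. Its slope is a translate of $g$. Hence $|f_x|\le K+1$, and \eqref{uniform} for $g$ is \eqref{energy}.

\subsection{Uniqueness}
From now on $g$ denotes $f_x$. Let $\tilde f$ be another strong solution on $[0,T]$, and let $\phi=\tilde f-f\in\mathcal G_T$. For $0\le\theta\le1$ put $g_\theta=g+\theta\phi_x$ and $p_\theta=p+\theta\Delta_\al\phi$. Since $L^\infty\cap\dot H^{3/2}\subset C^{1/2}$, we have, for almost every $t$,
\begin{equation}\label{theta}
|g_\theta|\le C,\qquad |g_\theta-p_\theta|\le C\min(1,|\al|^{1/2}).
\end{equation}
We subtract the two equations and use \eqref{id}. The term $\partial_\al(\arctan p_1-\arctan p_0)$ integrates to zero, because $\Delta_\al\phi\to0$ as $|\al|\to\infty$. Differentiating $a(p_\theta)(g_\theta-p_\theta)$ in $\theta$, we find $\phi_t=\mathcal L\phi$, with
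\[
B=\frac1\pi\,\PV\int\!\int_0^1a(p_\theta)\,d\theta\,\frac{d\al}\al,\qquad
k=\frac1\pi\int_0^1\Big(a(p_\theta)-a'(p_\theta)(g_\theta-p_\theta)\Big)d\theta .
\]
By \eqref{theta}, $k$ satisfies the hypothesis of Lemma \ref{max} with $k_0=\frac1\pi\int_0^1a(g_\theta)\,d\theta$.

To bound $B$, replace $p_\theta$ by $p$. This gives $V(g)+V_0(g)$, which is $O(\jx^{1/2})$ by \eqref{bounds} and Lemma \ref{pv}(ii). The error from $|\al|<1$ is bounded, by \eqref{theta} and the oddness of $1/\al$. The error from $|\al|>1$ is $O(\jx^{1/2})$, since $|p_\theta-p|\le C\jx^{1/2}|\al|^{-1/2}$ there. So $|B|\le C\jx^{1/2}$, and Lemma \ref{max} with $m\equiv0$ gives $\phi=0$. This proves Theorem \ref{main}. \qed

\begin{proof}[Proof of Remark \ref{finite}]
By Lemma \ref{pv}(i), $f_t=\mathcal Lf$ with $B=V+V_0$ and $k=a(p)/\pi\ge0$. If $f_0$ is bounded, Lemma \ref{max} gives $|f|\le\|f_0\|_{L^\infty}$. Then $|p|\le C/|\al|$, so $B$ is bounded, by \eqref{split} with $c=0$. Consequently $g_t=Bg_x-a(g)\Lambda g+R$ is bounded in $L^2$. If $f_0\in H^{5/2}$, it follows that $g\in L^\infty(0,T;L^2)$. Finally,
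\[
f_t=Bg-a(g)\,\mathcal Hg+\frac1\pi\int a[g,p]\,p\,D_\al g\,d\al .
\]
Minkowski's inequality gives $\|p\|_{L^2(d\al)}\le2\|g\|$, so the last term is $O(\|g\|\,Sg)$. Hence $f_t$, and therefore $f$, lies in $L^\infty(0,T;L^2)$.
\end{proof}

\end{document}
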